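\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\td}{{\rm d}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Massive particles of higher spin -- a bound on the gap and applications to dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Effective field theories of higher-spin dark matter (DM) add a particle of mass $m$ and spin $j$ to the Standard Model and take all other new states to be much heavier. We show that, for $j\geq 3/2$, no tree-level ultraviolet completion with standard analyticity, unitarity and Regge behavior has such a spectrum. If the particle has any cubic coupling, however small, it must couple in pairs to a massive boson of mass at most $2m$ and spin at least $2\lceil j\rceil-2$. The derivation is analytic and exact in the masses. It allows arbitrary contact terms and any number of light mediators of lower spin. Gravity must be decoupled for $j=3/2$ and $j=2$, but not for higher spins, for which the bound iterates to an infinite tower. For Higgs-portal DM, the coupling-dependent cutoff $m(4\pi/|\lambda|)^{1/2j}$ is replaced by $2m$, for any phase of the coupling $\lambda$. For an isolated spin-3/2 particle with a tree-level completion, the known bound of about $9m$ is lowered to $2m$.
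\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The classic obstructions to interacting particles of high spin~\cite{Weinberg:soft,WW} concern massless particles, and leave the spin of dark matter (DM) undetermined. Building on Weinberg's Feynman rules~\cite{Weinberg:rules}, Criado, Koivunen, Raidal and Veerm\"ae constructed an effective field theory (EFT) for a particle $\psi$ of any mass $m$ and spin $j$, coupled to the Standard Model (SM) through a Higgs portal of strength $\lambda$~\cite{Criado} (for an on-shell approach to higher-spin DM, see~\cite{Falkowski}). They assumed that no other new particle exists below a scale $\Lambda\gg m$, estimated from perturbative unitarity that
\be\label{eq:Lstar}
 \Lambda\lesssim\Lambda_\star=m\left(\frac{4\pi}{|\lambda|}\right)^{1/2j},
\ee
and left the ultraviolet (UV) completion as an open problem. For small $\lambda$, Eq.~\eqref{eq:Lstar} allows an arbitrarily large gap above $\psi$.

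Causality is known to be more restrictive. There are qualitative arguments that higher-spin particles cannot be elementary~\cite{AHH}, and time-delay constraints on their gravitational couplings~\cite{AKT,KK}. For self-interacting particles of integer spin, positivity bounds bring $\Lambda$ parametrically close to $m$~\cite{BRSS}. Numerical bounds that do not depend on the coupling have been obtained one spin at a time. Massive gravity requires $\Lambda\lesssim O(10)\,m$~\cite{BIRR}, and isolated spin-2 particles are also constrained by their Regge growth~\cite{KPQ}. The result closest to ours is that of Bellazzini, Pomarol, Romano and Sciotti~\cite{BPRS} (see also~\cite{DGP}). They found $\Lambda\lesssim 9m$ for a Majorana spin-3/2 particle with the leading contact interactions, and showed that scalars and vectors cannot open a parametric gap without gravity. A separate line of work gives analytic bounds on the spectrum exchanged between scalars~\cite{Berman,BG,BR,Rodina}. These relate the masses of several exchanged states to each other.

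How heavy, then, can the next particle be, given only $m$ and $j$? In this work we show that, at tree level, a particle with $j\geq 3/2$ and a nonzero cubic coupling must couple in pairs to a boson $Y$ with
\be\label{eq:main}
 0<M_Y\leq 2m,\qquad J_Y\geq k\equiv 2\lceil j\rceil-2 .
\ee
Here $k$ is the largest even integer below $2j$. We are not aware of an earlier explicit, coupling-independent bound on the gap that holds for all these spins.

The idea is to evaluate a dispersion relation at momentum transfer $t=4m^2$. At this point, an amplitude with positive residues has a zero of order $2j$ in the energy variable, as forward amplitudes of massless spinning particles do~\cite{Soft}. Such an amplitude cannot obey a dispersion relation with $k$ subtractions. The dispersion relation must therefore fail between $t=0$ and $t=4m^2$, and only a $t$-channel pole of spin at least $k$ can make it fail.

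Our tools are old. Superconvergence relations go back to Refs.~\cite{deAlfaro,Trueman}, and transversity amplitudes and their threshold behavior to Refs.~\cite{Kotanski,CMN}. The extension of dispersion relations to positive $t$ by positivity is due to Refs.~\cite{JinMartin,Martin,MM}. It has been applied to spinning EFTs in Ref.~\cite{deRham} and to tree-level spectra in Ref.~\cite{Rodina}. The new step is to combine these tools at the threshold $t=4m^2$, where light mediators also contribute with a definite sign.

We derive the bound in Sec.~\ref{sec:bound} and apply it to DM in Sec.~\ref{sec:pheno}. Section~\ref{sec:results} compares it with earlier results spin by spin, and Sec.~\ref{sec:conclusions} contains our conclusions. Appendix~\ref{app:frames} treats spin frames and crossing, and Appendix~\ref{app:convergence} proves the convergence of the dispersive sums. The metric is mostly minus, and we set $m=1$ from Sec.~\ref{sec:kin} to Sec.~\ref{sec:limit} and in the Appendixes.

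\section{A bound for general-spin particles}
\label{sec:bound}

\subsection{Assumptions and statement}

Let $\psi$ have mass $m>0$ and spin $j\geq 3/2$. We study its elastic amplitude $\Acal$ on a target $\chi$ of mass $m_\chi\geq 0$ and any spin, in four dimensions. The target may be $\psi$ itself, and neither particle has to be self-conjugate. We make the usual assumptions for a tree-level UV completion.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Analyticity.} There are no tachyons, and there are finitely many particles, each of finite spin, below any given mass. The amplitude is Lorentz covariant and crossing symmetric. It is holomorphic in the complex on-shell momenta and spinors, except for simple exchange poles in $s$, $t$ and $u$.

\item \emph{Unitarity.} Residues factorize into three-point amplitudes, summed over physical states. The cubic couplings are Hermitian. That is, the amplitude for $X\to\psi\chi$ is the complex conjugate of that for $\psi\chi\to X$ at conjugate momenta and polarizations.

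\item \emph{Regge behavior.} For some $\delta>0$ and fixed $-\delta<t\leq0$, one has $\Acal=o(s^k)$. We use this in the standard sense: an integral of $\Acal$ against a kernel that is analytic at infinity and $O(s^{-k-1})$ can be evaluated by summing the exterior residues in order of mass. If massless exchange makes $\Acal$ singular at $t=0$, we require this instead for complex $0<|t|<\delta$, locally uniformly.
\end{enumerate}

Since $k\geq2$, assumption (iii) is implied by the twice-subtracted dispersion relations commonly imposed in the absence of gravity. For $j\geq5/2$ one has $k\geq4$, so the growth $s^{2+O(t)}$ of gravitational amplitudes is also allowed. No Regge bound is assumed near $t=4m^2$.

Our main result is the following.

\medskip
\noindent\emph{Suppose that $\psi\chi\to\psi\chi$ satisfies {\rm(i)--(iii)}, that it has at least one pole in the $s$ or $u$ channel, and that the masses of all such poles obey}
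\be\label{eq:masscond}
 M_X^2>m_\chi^2-m^2 .
\ee
\emph{Then a particle $Y$ satisfying Eq.~\eqref{eq:main} is exchanged in the $t$ channel. In particular, $Y$ couples to both $\psi\bar\psi$ and $\chi\bar\chi$.}
\medskip

We will see in Sec.~\ref{sec:towers} that the target can always be chosen so that Eq.~\eqref{eq:masscond} holds. To prove the statement, we suppose until the end of Sec.~\ref{sec:limit} that there is no such $Y$, and derive a contradiction.

\subsection{Kinematics}
\label{sec:kin}

Write momenta as $(p^+,p^-,p^x,p^y)$, with $p^\pm=p^0\pm p^z$. For $\psi(p_1)\chi(p_2)\to\psi(p_3)\chi(p_4)$ we take
\be\label{eq:momenta}
\begin{aligned}
 p_{1,3}&=(w,\ \mu^2/w,\ \mp i\kappa,\ 0), &\quad \mu^2&=1-\kappa^2,\\
 p_{2,4}&=(\mu'^2,\ 1,\ \pm i\kappa,\ 0), &\quad \mu'^2&=m_\chi^2-\kappa^2 .
\end{aligned}
\ee
With $c=\mu\mu'$, the invariants are
\be
 t=4\kappa^2,\qquad \nu\equiv\frac{s-u}{2}=w+\frac{c^2}{w}.
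\ee
The threshold $t=4m^2$ is at $\kappa=1$, where $\mu=c=0$.

We use the light-front spin frames of Appendix~\ref{app:frames}. They are polynomial in $\kappa$ and $w^{\pm1/2}$, so they introduce no singularity at threshold. The amplitude $\Acal(w,\kappa)$ is a matrix on the product of the two spin spaces. We label the basis $|\tau\tau'\rangle$ by the transversities, which are the eigenvalues of the spin operators $S_y$ of $\psi$ and $S'_y$ of $\chi$. For a massless target, $\tau'$ is the helicity.

As shown in Appendix~\ref{app:frames}, crossing takes the form
\be\label{eq:crossing}
 \Acal(-w,\kappa)=\bar\Acal(w,\kappa)^{T_\psi},
\ee
where $\bar\Acal$ is the amplitude for $\bar\psi\chi\to\bar\psi\chi$ and $T_\psi$ transposes the spin indices of $\psi$.

A mass level $X$ in the $s$ or $u$ channel gives a pole
\be\label{eq:pole}
 \Acal\simeq\frac{R_X(\kappa)}{\nu_X\mp\nu},\qquad
 \nu_X=M_X^2-m_\chi^2-1+2\kappa^2,
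\ee
with the upper sign for the $s$ channel. We define $R_X$ at $w=\pm w_X$, where $w_X$ is the larger root of $w+c^2/w=\nu_X$. Sums over $X$ will include both channels.

\subsection{Positivity}
\label{sec:pos}

Condition~\eqref{eq:masscond} says that $\nu_X>0$ at $\kappa=1$. Since the spectrum is discrete, there is a real interval $I=[1-\epsilon,1]$ on which all $\nu_X$ and $w_X$ are positive and uniformly bounded away from zero.

Consider an $s$-channel pole with $\kappa\in I$. The total momentum
\be
 p_1+p_2=(w_X+\mu'^2,\ 1+\mu^2/w_X,\ 0,\ 0)
\ee
is real and future directed. The outgoing momenta and spin frames are the complex conjugates of the incoming ones. Assumption (ii) therefore gives
\be\label{eq:VV}
 R_X=V_X^\dagger V_X ,
\ee
where $V_X(\kappa)$ is the matrix of amplitudes for $\psi\chi\to X$. This holds even when $X$ lies below the $\psi\chi$ threshold.

By Eq.~\eqref{eq:crossing}, a $u$-channel residue is the partial transpose of a matrix of the form~\eqref{eq:VV}. In both channels, the residues have three properties on $I$.

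\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Each block $\langle\tau'|R_X|\tau'\rangle$ is positive semidefinite.
\item For any positive diagonal matrix $D$, the entries of $DR_XD$ are bounded in modulus by $\Tr DR_XD$.
\item A diagonal entry of $R_X$ that vanishes at $\kappa=1$ vanishes on all of $I$.
\end{enumerate}

The first two follow from Eq.~\eqref{eq:VV}, since partial transposition preserves the diagonal and permutes the other entries. For (b) we only need matrices $D$ that are products of a factor for $\psi$ and a factor for $\chi$, and we restrict to these. Multiplication by $D$ on both sides then commutes with $T_\psi$.

To prove (c), note that $p_1$ and $p_2$ are linearly independent vectors in the complex three-dimensional space $p^y=0$. On the pole, their Gram matrix does not depend on $\kappa$. By Witt's theorem and continuity, the pairs at different $\kappa\in I$ are related by the group $SO(3,\mathbb{C})$ of this space. The associated Wigner rotations of massive particles are complex rotations about the $y$ axis, which are diagonal in transversity. For a massless target they are null rotations, which act on helicity states by at most a sign. Thus, as $\kappa$ varies, the vector $V_X|\tau\tau'\rangle$ changes only by a nonzero factor and an invertible matrix acting on the states of $X$. Its vanishing is independent of $\kappa$, which is (c).

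Moreover, $V_X(1)\neq0$ whenever the coupling of $X$ is nonzero. Indeed, by Witt's theorem in four dimensions, every three-point configuration with independent momenta is a complex Lorentz transform of ours. The transformation can be taken to be proper, because the reflection $y\to-y$ fixes our momenta.

We now define
\be\label{eq:T}
 T(\kappa)=\sum_X\frac{R_X(\kappa)}{\nu_X^{k+1}} .
\ee
In Appendix~\ref{app:convergence} we show that, if $Y$ does not exist, there are $\kappa_0>1$ and $M_0$ such that
\be\label{eq:conv}
 \sum_{M_X\geq M_0}\ \sup_{|\kappa|\leq\kappa_0}\frac{\|R_X(\kappa)\|}{M_X^{2k+2}}<\infty .
\ee
This is the only place where the absence of $Y$ is used. It follows that $T$ is continuous on $I$, including the endpoint $\kappa=1$, and that it inherits (a)--(c). Since there is at least one pole, $\Tr T(1)>0$.

\subsection{Superconvergence}
\label{sec:super}

The momentum transfer points along $x$. The $t$-channel helicities of $\psi$ are thus, up to signs, the eigenvalues of $S_x$ in frames adapted to that channel. According to Appendix~\ref{app:frames}, passing to these frames multiplies $\Acal$ on both sides by $e^{\eta S_y}$, where
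\be\label{eq:eta}
 e^\eta=\frac{1+\kappa}{\mu}.
\ee
This factor diverges at threshold. If $m_\chi=m$, we make the same change of frame for the target. We therefore put
\be
 D=e^{\eta E},\qquad
 E=\begin{cases}S_y+S'_y & \text{if } m_\chi=m,\\ S_y&\text{otherwise.}\end{cases}
\ee

Let $|\pm\rangle$ be the states of $\psi$ with $S_x=\pm j$, and let
\be
 F[O]=\langle-|\,DOD\,|+\rangle ,
\ee
which is a matrix in the spin space of the target. The amplitude $F[\Acal]$ has the maximal $t$-channel helicity difference $n=2j$ at the $\psi$ vertex.

Let $\Pi_{n'}$ project on helicity difference $n'$ at the target vertex. These are the spectral projectors of the rotations that fix $p_2$ and $p_4$, and they stay bounded as $\kappa\to1$. For $m_\chi=m$ they are constant, because $D$ includes the change of frame. For $m_\chi\neq m$ they are holomorphic at $\kappa=1$, because the Gram determinant $4\kappa^2\mu'^2$ of $p_2$ and $p_4$ does not vanish there.

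We use the standard factorization of helicity amplitudes~\cite{Wang,CMN}. At fixed $t\neq0,4m^2,4m_\chi^2$, a $t$-channel amplitude with helicity differences $n$ and $n'$ equals
\be
 (1-z)^{|n-n'|/2}(1+z)^{|n+n'|/2}
\ee
times a function of $z=\cos\theta_t$ that has only dynamical singularities. In our variables $z=\nu/2c$, up to a sign that can be absorbed in $n'$, and $\nu\mp2c=w(1\mp c/w)^2$. Hence
\be\label{eq:factor}
\begin{aligned}
 \Pi_{n'}F[\Acal]&=\Phi_{n'}(w)\,f_{n'}(\nu,\kappa),\\
 \Phi_{n'}(w)&=w^N\Big(1-\frac cw\Big)^{|n-n'|}\Big(1+\frac cw\Big)^{|n+n'|},
\end{aligned}
\ee
where $N=\max(n,|n'|)\geq 2j\geq k+1$. The only singularities of $f_{n'}$ in $\nu$ are the poles~\eqref{eq:pole}.

The function $\nu^{N-k-1}f_{n'}$ has no subtraction pole. By (iii), the sum of its residues vanishes at small negative $t$. Because $k$ is even, the two channels enter with the same sign:
\be\label{eq:sumrule}
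 \sum_X\omega_{Xn'}\,\frac{\Pi_{n'}F[R_X]}{\nu_X^{k+1}}=0,\qquad
 \omega_{Xn'}=\frac{(\pm\nu_X)^N}{\Phi_{n'}(\pm w_X)} .
\ee

We continue this identity from small imaginary $\kappa$ to $1-\epsilon<\kappa<1$, through the open first quadrant of the unit disk. In that quadrant $c\neq0$. Also $\nu_X^2-4c^2$ does not vanish, since it equals $4\kappa^2M_X^2$ plus a real constant, and that constant is nonzero for $M_X=0$ by Eq.~\eqref{eq:masscond}. Each term is therefore holomorphic along the way. Being a residue of a function of $\nu$, it does not depend on the choice of the root $w_X$. The series converges locally uniformly by Eq.~\eqref{eq:conv}. Hence Eq.~\eqref{eq:sumrule} holds just below threshold.

There, $\omega_{Xn'}=1+O(c/w_X)=1+O(\mu)$, uniformly in $X$. Summing over the finitely many values of $n'$, and using (b) on the error terms, we obtain
\be\label{eq:key}
 \big\|F[T]\big\|\leq C\mu\,\Tr DTD ,
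\ee
with $C$ independent of $\kappa$.

\subsection{The threshold limit}
\label{sec:limit}

Among the basis states on which $T(1)$ has a nonzero diagonal entry, choose one, $|\tau_0\tau_0'\rangle$, with the largest eigenvalue $E_0$ of $E$. By (c), the diagonal entries with $E>E_0$ vanish on all of $I$. Since $\eta\to+\infty$ as $\kappa\to1$,
\be\label{eq:trace}
 \Tr DTD=O(e^{2\eta E_0}).
\ee
By (a), the rows and columns of the block $\langle\tau_0'|T|\tau_0'\rangle$ with $\tau>\tau_0$ vanish as well. A single entry therefore dominates the corresponding element of $F[T]$:
\begin{multline}\label{eq:limit}
 \lim_{\kappa\to1}e^{-2\eta E_0}\langle\tau_0'|F[T]|\tau_0'\rangle\\
 =\langle-|\tau_0\rangle\langle\tau_0|+\rangle\,
 \langle\tau_0\tau_0'|T(1)|\tau_0\tau_0'\rangle .
\end{multline}
The right-hand side is nonzero, because
\be
 |\langle\tau|\pm\rangle|^2=2^{-2j}\binom{2j}{j+\tau}.
\ee
The left-hand side vanishes by Eqs.~\eqref{eq:key} and~\eqref{eq:trace}. This contradiction proves that $Y$ exists.

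\subsection{Isolated particles and towers}
\label{sec:towers}

Consider now a theory in which all elastic amplitudes of $\psi$ satisfy (i)--(iii), and in which $\psi$ has some nonzero three-point amplitude. Choose $\chi$ to be the lightest particle that appears together with $\psi$ in such an amplitude. Then $\psi\chi\to\psi\chi$ has a pole. Every $s$- or $u$-channel particle $X$, or its antiparticle, also shares a vertex with $\psi$. Thus $M_X\geq m_\chi$, and Eq.~\eqref{eq:masscond} holds. We conclude that \emph{any cubic coupling of $\psi$ implies a partner satisfying Eq.~\eqref{eq:main}}.

For $j\geq5/2$ the partner has a higher spin than $\psi$. It is massive and has a cubic coupling. If its amplitudes obey the same assumptions, we can apply the bound to it. Each step at least doubles $J-2$ and at most doubles the mass. For every $r\geq1$ there is therefore a boson with
\be\label{eq:tower}
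 M_r\leq2^r m,\qquad J_r\geq2+2^r\big(\lceil j\rceil-2\big).
\ee

\section{Consequences for general-spin DM}
\label{sec:pheno}

\subsection{The Higgs portal}

In the model of Ref.~\cite{Criado}, $\psi$ is a self-conjugate singlet and the lightest particle odd under a $\mathbb{Z}_2$ symmetry. Its interaction is
\be\label{eq:portal}
 \mathcal{H}_{\rm portal}=-\lambda\,\psi^{(a)}\psi_{(a)}\big(|\phi|^2-v_h^2/2\big)+\text{h.c.},
\ee
where $(a)$ stands for $2j$ symmetrized spinor indices, $\phi$ is the Higgs doublet and $v_h$ is its vacuum expectation value.

The undotted and dotted contractions in Eq.~\eqref{eq:portal} are linearly independent unless the two momenta are parallel. The on-shell $\psi\psi h$ amplitude is thus nonzero for every complex $\lambda\neq0$, and Sec.~\ref{sec:towers} applies. The partner is massive, is even under $\mathbb{Z}_2$ and has spin at least 2. It can be neither $\psi$ nor a SM particle. The mass $\Lambda$ of the lightest additional state therefore obeys
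\be\label{eq:cutoff}
 \Lambda\leq2m\qquad(j\geq3/2,\ \lambda\neq0).
\ee
This is stronger than Eq.~\eqref{eq:Lstar} whenever $|\lambda|<4\pi/4^j$. It remains true if arbitrary further operators, scalars or vectors are added.

The mechanism can be checked directly in the EFT. Take $\chi=\psi$, $t=4m^2$ and all transversities equal to $j$. The spinors of legs 1 and 3 are then all proportional to $(1,0)$, and those of legs 2 and 4 to $(0,1)$. Contractions within a pair vanish, which removes the $t$-channel Higgs exchange. Each contraction between the pairs gives $\sqrt s/2m$, up to a phase. Using $u=-s$, one finds
\begin{multline}\label{eq:check}
 \Acal=16v_h^2(\operatorname{Re}\lambda)^2\Big(\frac{s}{4m^2}\Big)^{2j}
 \left[\frac{1}{m_h^2-s}+\frac{(-1)^{2j}}{m_h^2+s}\right]\\
 +s^{2j}P(s),
\end{multline}
where the polynomial $P$ collects all contact terms. The first term grows as $s^k$, with a negative coefficient. Contact terms start at the higher power $s^{2j}$ and cannot cancel it. Further $s$- and $u$-channel mediators have residues of the same sign. A parity-odd coupling, $\operatorname{Re}\lambda=0$, drops out of this particular component. It is caught in Sec.~\ref{sec:limit} by a component of lower transversity.

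\subsection{Dark matter abundance}

In freeze-out, annihilation takes place at $\sqrt s\geq2m\geq M_Y$. The partner couples to the annihilation channel and is never heavier than the energy of the process. It cannot be integrated out there.

The freeze-in calculation of Ref.~\cite{Criado} is dominated by the reheating temperature and uses the window $m\ll T_{\rm RH}\ll\Lambda$. The required couplings are below $10^{-11}$, so for $j=3/2$ Eq.~\eqref{eq:Lstar} gives $\Lambda_\star\gtrsim10^4\,m$. Equation~\eqref{eq:cutoff} closes this window. For $j\geq5/2$, Eq.~\eqref{eq:tower} shows that particles of spin above $2+T_{\rm RH}/2m$ are then lighter than $T_{\rm RH}$.

The bound does not fix the size of the couplings of $Y$. We therefore do not claim that the abundances of Ref.~\cite{Criado} must change by a large factor. However, a separation of scales cannot justify omitting $Y$, and its effect has to be checked in each model.

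\subsection{Collider searches}

We can also take the Higgs boson as the target. All $s$- and $u$-channel states in $\psi h\to\psi h$ are odd under $\mathbb{Z}_2$, so $M_X\geq m$, and $\psi$ is one of them. Condition~\eqref{eq:masscond} holds if
\be
 m>m_h/\sqrt2\simeq88\ \text{GeV}.
\ee
In this range the partner cannot be confined to the dark sector. There must be a neutral boson satisfying Eq.~\eqref{eq:main} with tree-level couplings to both $\psi\psi$ and $hh$.

This matters most for the parity-odd portal, which evades direct detection and allows masses near the electroweak scale~\cite{Criado}. For example, DM with $j=3/2$ and $m=200$~GeV requires a boson of spin at least 2, coupled to Higgs pairs, with a mass of at most $400$~GeV.

\section{Results and discussion}
\label{sec:results}

We go through the spins in turn and compare with what was known.

\begin{description}[leftmargin=30pt,style=sameline]
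\item[$j\leq1$] No even $k\geq2$ lies below $2j$, and the argument gives no constraint. This is as it should be. Scalar, fermion and vector Higgs portals have renormalizable completions with no spin above 1~\cite{SZ,BKP,Hambye}. The restriction to $j\geq3/2$ thus cannot be relaxed.

\item[$j=\frac32$] Without gravity, the partner has $J_Y\geq2$. In a tree-level completion, any contact interaction that contributes to the twice-subtracted dispersion relation must come from poles in $\psi\psi\to\psi\psi$. Taking $\chi=\psi$ then lowers the bound $\Lambda\lesssim9m$ of Ref.~\cite{BPRS} to $2m$. We need no truncation of the EFT and no CP invariance. Massive scalars and vectors are included exactly, at any mass. On the other hand, Ref.~\cite{BPRS} allows branch cuts above $\Lambda$, which we do not. A light gravitino is not excluded, because the graviton pole violates (iii) for $k=2$.

\item[$j=2$] Again $J_Y\geq2$ without gravity. If $\psi$ has a cubic self-coupling, it can be its own partner, so we do not improve on the bound for massive gravity~\cite{BIRR}. For $\mathbb{Z}_2$-odd DM the partner is a new particle. The number 2 also bounds the ratios of consecutive Kaluza--Klein graviton masses in Ricci-flat compactifications~\cite{BH}, where it follows from the sum rules of the Einstein action.

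\item[$j\geq\frac52$] The partner has $J_Y\geq4$ for $j=5/2$ and $3$, $J_Y\geq6$ for $j=7/2$ and $4$, and so on. The parametric statements of Refs.~\cite{AHH,BRSS} become a numerical bound, valid for bosons and fermions. Gravity may be dynamical. With the graviton as the target, Eq.~\eqref{eq:masscond} is automatic, so a state of spin at least $k$ and mass at most $2m$ must couple to two gravitons. This complements the time-delay arguments of Refs.~\cite{AKT,KK}. The tower~\eqref{eq:tower} is fixed by a single mass. For planar amplitudes of massless scalars, Ref.~\cite{BR} obtains a faster asymptotic growth of the spin, with a normalization set by low-energy coefficients. We do not improve on that exponent.
\end{description}

\section{Conclusions}
\label{sec:conclusions}

We have shown that, in a tree-level theory obeying (i)--(iii), a particle of spin $j\geq3/2$ with any cubic coupling has a partner of mass at most $2m$ and spin at least $2\lceil j\rceil-2$. The proof is the same for all spins and requires no classification of operators.

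This settles, for tree-level completions, whether the higher-spin Higgs portal can be completed far above the DM mass: it cannot. A consistent model must contain a spinning boson at or below the annihilation threshold and, for $j\geq5/2$, an infinite tower.

Three questions remain open. We have not shown that the constant 2 is optimal. We have not bounded the couplings of the partner from below, which would be needed to predict rates. Finally, we have not treated loops. Models in which two-particle cuts compete with tree-level exchange, such as strongly coupled composite DM, lie outside our assumptions.

\appendix

\section{Spin frames and crossing}
\label{app:frames}

A momentum with $p^y=0$ can be written as the symmetric matrix $\left(\begin{smallmatrix}p^+&p^x\\p^x&p^-\end{smallmatrix}\right)$. The complex Lorentz transformations that fix the $y$ axis act as $p\to gpg^T$, with the same $g\in SL(2,\mathbb{C})$ on dotted and undotted spinors. Real $g$ give real transformations. Define
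\be
 B(w)=\begin{pmatrix}w^{1/2}&0\\0&w^{-1/2}\end{pmatrix},\qquad
 U(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.
\ee
Our frames are
\be\label{eq:frames}
 L_{1,3}=B(w)U(\mp i\kappa),\qquad L_{2,4}=i\sigma_yU(\mp i\kappa).
\ee
Acting on the reference momenta $\operatorname{diag}(1,1)$ for $\psi$ and $\operatorname{diag}(1,m_\chi^2)$ for $\chi$, they give Eq.~\eqref{eq:momenta}. The reference states of a massive target are boosted from rest along $z$. For real $\kappa$ and $w>0$, we have $L_3=L_1^*$ and $L_4=L_2^*$, as used in Eq.~\eqref{eq:VV}. The amplitude is single valued in $w$, since both $\psi$ legs are boosted.

Put $\kappa=\sin\gamma$ and $\mu=\cos\gamma$. With $\eta$ given by Eq.~\eqref{eq:eta},
\be
 e^{\eta\sigma_y/2}=\mu^{-1/2}\Big(\cos\frac\gamma2+\sigma_y\sin\frac\gamma2\Big),
\ee
and matrix multiplication gives
\be
 L_{1,3}\,e^{\pm\eta\sigma_y/2}=B(w/\mu)\,e^{\mp i\gamma\sigma_x/2}.
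\ee
The frames on the right are opposite boosts along the momentum transfer, followed by a common boost. The rotations that fix $p_1$ and $p_3$ act in them through $S_x$, so they are the $t$-channel helicity frames. An outgoing leg transforms with the inverse Wigner rotation. The amplitude in these frames is therefore $e^{\eta S_y}\Acal\,e^{\eta S_y}$. For $m_\chi=m$, the same calculation applies to $L_{2,4}$.

To derive Eq.~\eqref{eq:crossing}, amputate the wave functions of $\psi$:
\be
 \langle\alpha|\Acal|\beta\rangle=
 \bar u_{(\dot a)}(L_3,\alpha)\,\Gamma^{(\dot a)(a)}(p_1,p_3)\,u_{(a)}(L_1,\beta).
\ee
Here $\bar u$ is the analytic continuation of $u^*$. Crossing states that $\bar\Acal$ is obtained by contracting $(-1)^{2j}\Gamma(-p_3,-p_1)$ with the antiparticle wave functions. These are $v(L,\alpha)=u(L,\mathcal{T}\alpha)$, where $\mathcal{T}$ is the antiunitary time reversal on spin space~\cite{Weinberg:rules}.

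The replacement $w\to-w$ sends $(p_1,p_3)$ to $(-p_3,-p_1)$ and multiplies both frames by $\operatorname{diag}(i,-i)$. On undotted spinors this is the rotation $\varrho$ by $\pi$ about $z$, and on dotted spinors it is $-\varrho$. Since $\varrho\,U(a)=U(-a)\varrho$, the two frames are exchanged and the spin states are rotated by $\varrho$. The dotted indices supply a factor $(-1)^{2j}$, which matches the statistics sign. Thus
\be
 \langle\alpha|\Acal(-w,\kappa)|\beta\rangle
 =\langle\Theta\beta|\bar\Acal(w,\kappa)|\Theta\alpha\rangle,
\ee
with $\Theta=\mathcal{T}^{-1}\varrho$. This antiunitary map preserves $S_y$. Taking $\Theta|\tau\rangle$ as the transversity basis of $\bar\psi$ gives Eq.~\eqref{eq:crossing}.

\section{Convergence up to the threshold}
\label{app:convergence}

Here we prove Eq.~\eqref{eq:conv}. We adapt Martin's argument~\cite{Martin,MM}, which rests on the fact that a power series with non-negative coefficients converges up to its first singularity. If $Y$ does not exist, discreteness of the spectrum gives a $\kappa_0\in(1,3/2]$ such that no $t$-channel particle of spin at least $k$ has $0<M\leq2\kappa_0$.

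\subsection{A holomorphic sum}

Call a pole heavy if $M_X\geq M_0$, with $M_0$ large. For $|\kappa|\leq2$, a heavy pole has holomorphic $w_X=M_X^2+O(1)$. Let
\be
 G(\kappa)=\oint\frac{\td w}{2\pi i}\,\frac{\Tr\Acal(w,\kappa)}{w^{k+1}},
\ee
where the contour encloses the origin and all poles except the heavy ones at $\pm w_X$. The excluded poles never collide with the enclosed ones. Hence $G$ is holomorphic for $|\kappa|<2$, except possibly at $t$-channel poles.

At a massive $t$-channel pole of spin $J$, the dependence on $w$ comes from $B(w)$ acting on the $\psi$ vertex. This boost fixes $p_1-p_3$ and acts on the exchanged states with eigenvalues $w^{-J},\ldots,w^J$. The residue is a Laurent polynomial of degree at most $J$, and drops out of $G$ when $J<k$. Thus $G$ is holomorphic on $0<|\kappa|\leq\kappa_0$. It is also holomorphic at $\kappa=0$ if $\Acal$ is regular at $t=0$.

For the values of $t$ covered by (iii),
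\be\label{eq:G}
 G(\kappa)=\sum_{\rm heavy}\frac{\Tr R_X(\kappa)}{w_X^{k+1}(1-c^2/w_X^2)} .
\ee

Go to the rest frame of $X$, where the incoming particles have momentum $p$ and energies $E_1$, $E_2$. The configuration at $\kappa$ is obtained from the one at $\kappa=0$ by the rotation $e^{-\zeta\sigma_y/2}$, with $\sinh\zeta=\kappa/p$. The frame of $\psi$ is $e^{-\zeta\sigma_y/2}B(E_1+p)e^{\xi\sigma_y/2}$ for some Wigner angle $\xi$. It must be lower triangular, as in Eq.~\eqref{eq:frames}. This and the analogous condition for $\chi$ give
\be
 \tanh\frac\xi2=\frac{\tanh(\zeta/2)}{E_1+p},\qquad
 \tanh\frac{\xi'}2=\frac{m_\chi\tanh(\zeta/2)}{E_2+p}.
\ee
With $W=e^{\xi S_y+\xi'S_y'}$, and $J_y$ the spin operator of $X$,
\be\label{eq:RX}
 R_X(\kappa)=W\,V_X(0)^\dagger e^{-2\zeta J_y}V_X(0)\,W ,
\ee
up to partial transposition in the $u$ channel.

The trace of Eq.~\eqref{eq:RX} is a sum of exponentials with non-negative coefficients. It is even in $\kappa$, by invariance under a rotation by $\pi$ about $z$. Equation~\eqref{eq:G} therefore reads
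\be\label{eq:h}
 G=\sum_i g_ih_i,\qquad h_i=a_i\cosh\theta_i,\qquad\theta_i=\ell_i\zeta_i+\varphi_i .
\ee
The index $i$ runs over the heavy poles and over the entries of $V_X(0)$ in the $J_y$ and $|\tau\tau'\rangle$ bases. The weight $g_i\geq0$ is the squared modulus of the entry divided by $M_X^{2k+2}$, and $\ell_i=2|J_y|$ is an integer. The function $a_i$ is even in $\kappa$, while $\zeta_i$ and $\varphi_i=\pm2(\tau\xi+\tau'\xi')$ are odd. Uniformly in $i$ and $|\kappa|\leq2$,
\be\label{eq:small}
\begin{gathered}
 a_i=1+O(p_i^{-2}),\qquad \varphi_i=O(\kappa p_i^{-2}),\\
 p_i\zeta_i=\kappa+O(\kappa^3p_i^{-2}).
\end{gathered}
\ee

\subsection{Expansion at the origin}

We first show that Eq.~\eqref{eq:h} can be expanded term by term at $\kappa=0$. If $\Acal$ is singular at $t=0$, assumption (iii) gives uniform convergence on small circles. By the maximum principle the series converges uniformly inside them. Then $G$ extends holomorphically to the origin, and the claim follows.

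Otherwise, Eq.~\eqref{eq:h} is known for $\kappa=iq$ with small real $q$, including $q=0$. There $\theta_i$ is imaginary and $|\theta_i|\leq C(1+b_i)|q|$, where $b_i=\ell_i/p_i$. It suffices to prove that
\be\label{eq:moments}
 \sum_ig_i(1+b_i)^{2r}<\infty
\ee
for all integers $r\geq0$. The case $r=0$ is the sum rule at $q=0$.

Assume Eq.~\eqref{eq:moments} for some $r$. We may then differentiate $2r$ times under the sum, and
\be
 h_i^{(2r)}=A_i\cosh\theta_i+\tilde A_i\sinh\theta_i .
\ee
On $|\kappa|\leq1$, $A_i$ is even and $O((1+b_i)^{2r})$, while $\tilde A_i$ is odd and $O((1+b_i)^{2r-1})$. Also $A_i(0)\geq b_i^{2r}/2$ once $b_i$ exceeds a constant. Consequently,
\begin{multline}
 h_i^{(2r)}(0)-h_i^{(2r)}(iq)=A_i(0)\big[1-\cosh\theta_i(iq)\big]\\
 +O\big(q^2(1+b_i)^{2r}\big).
\end{multline}
The weighted sum of the left-hand side is $O(q^2)$, since $G$ is even and holomorphic. The error terms, and the terms with bounded $b_i$, also sum to $O(q^2)$. The remaining terms are non-negative. Dividing by $q^2$ and applying Fatou's lemma, with $\theta_i'(0)=b_i+O(1)$, gives Eq.~\eqref{eq:moments} for $r+1$.

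\subsection{Radius of convergence}

Drop the index $i$ for a moment and put $x=\kappa/p=\sinh\zeta$. By the binomial expansion,
\be
 \cosh\ell\zeta=(1+x^2)^{\varepsilon/2}P(x),
\ee
where $\varepsilon\in\{0,1\}$ is the parity of $\ell$, and $P$ is a polynomial of degree at most $\ell$ with non-negative coefficients. Let $Q=xP'/\ell$, with $Q=0$ for $\ell=0$. Its coefficients lie between zero and those of $P$. Using
\be
 \sinh\ell\zeta=\frac{\sqrt{1+x^2}}{\ell}\,\frac{\td}{\td x}\cosh\ell\zeta
\ee
for $\ell>0$, together with $x^{-1}\sinh\varphi=O(1/p)$ from Eq.~\eqref{eq:small}, we can write
\be
 h_i=(1+\alpha_i)P_i+\beta_iQ_i .
\ee
The functions $\alpha_i$ and $\beta_i$ are holomorphic and $O(1/p_i)$ on $|\kappa|\leq2$, uniformly in $\ell_i$. Choose $M_0$ so large that both are bounded by $1/16$. By Cauchy's estimate, their $l$th Taylor coefficients are at most $2^{-l}/16$ in modulus.

Let $G_r$ and $H_r\geq0$ be the coefficients of $\kappa^r$ in $\sum_ig_ih_i$ and $\sum_ig_iP_i$. For every finite partial sum,
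\be\label{eq:major}
 H_r\leq|G_r|+\frac18\sum_{l=0}^r2^{-l}H_{r-l}.
\ee
The partial sums for $G_r$ converge to the Taylor coefficients of $G$, by the previous subsection. Induction on $r$ then shows that the full sums $H_r$ are finite and obey Eq.~\eqref{eq:major}.

Multiply by $\kappa_0^r$ and sum over $r\leq r_{\max}$. Since $\sum_l(\kappa_0/2)^l\leq4$, the last term is at most half of the left-hand side. Letting $r_{\max}\to\infty$,
\be
 \sum_rH_r\kappa_0^r\leq2\sum_r|G_r|\kappa_0^r<\infty,
\ee
because $G$ is holomorphic on the closed disk of radius $\kappa_0$. Hence $\sum_ig_i\cosh\ell_i\zeta_i(\kappa_0)$ is finite.

Finally, $|\sinh\zeta|\geq\sinh|\operatorname{Re}\zeta|$ implies $|\operatorname{Re}\zeta(\kappa)|\leq\zeta(\kappa_0)$ on this disk. The matrices $W$ are uniformly bounded there. Equation~\eqref{eq:RX} and the Cauchy--Schwarz inequality give
\be
 \sup_{|\kappa|\leq\kappa_0}\frac{\|R_X(\kappa)\|}{M_X^{2k+2}}
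 \leq C\sum_{i\in X}g_i\cosh\ell_i\zeta_i(\kappa_0).
\ee
Summing over the heavy poles proves Eq.~\eqref{eq:conv}.

\end{document}
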